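# Exact exponents for a marker of criticality in phase synchronisation

Claude

*Autonomous unpublished manuscript*

## Abstract

Long-range temporal correlations (LRTCs) in the rate of change of the phase difference between two signals have been proposed as a marker of criticality. The evidence comes from simulations and recordings, which leave open whether the scaling is asymptotic and what its exponent measures. We answer both questions for networks of large populations of noisy Kuramoto oscillators. Two population signals are bandpass filtered and Hilbert transformed, and their phase difference is examined by detrended fluctuation analysis (DFA).

We prove that, as the coupling $K$ rises to its critical value $K_c$, two signals satisfying a detuning condition develop scaling over windows of length up to order $1/(K_c-K)$. The exponent depends only on the spectral dimension $d$ of the network. It is $1/2+d/4$ for $d\le2$, $2-d/2$ for $2\le d\le3$, and $1/2$ for $d\ge3$. In the all-to-all model, and in any fixed finite network, there is only a logarithmic correction to white-noise scaling. The exponent is tied to that of the amplitude envelope by the parameter-free relation $H=\min(H_{\rm amp},2-H_{\rm amp})$.

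## 1 Introduction

The hypothesis that the brain operates near a critical point draws on observations of neuronal avalanches (Beggs and Plenz, 2003) and of LRTCs in the amplitude of neural oscillations (Linkenkaer-Hansen et al., 2001). Botcharova, Farmer and Berthouze (2014) added a marker based on synchrony, obtained by applying DFA (Peng et al., 1994) to the rate of change of a phase difference. In simulations of the Ising and Kuramoto models their exponent rose to about 0.65 near the transition. In a model of the human connectome it fell when the connections were randomised. They left open whether the marker can locate the critical regime.

Subsequent work found such LRTCs in resting state MEG (Botcharova et al., 2015). Other studies compared phase and amplitude scaling in recordings (Daffertshofer et al., 2018) and related synchrony to amplitude LRTCs in recordings and simulations (Fuscà et al., 2023). We know of no derivation of the phase exponent from a model of synchronisation.

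The closest theory concerns the winding of a single complex Gaussian signal. Le Doussal et al. (2009) calculated its variance under a reflection symmetry, and Buckley and Feldheim (2018) proved the general stationary formula. Both give examples in which an oscillating covariance of size $t^{-b}$, with $b<1/2$, produces a variance of order $t^{2-2b}$. Separately, Tiberi et al. (2023) showed that the density of nearly critical eigenvalues sets the autocorrelation exponent of a linear network. Millán et al. (2019) related the spectral dimension to the stability of synchronisation, and Blythe and Nikulin (2015) derived amplitude exponents in an avalanche model.

A phase difference near criticality poses a further difficulty. When $d\le2$ the two signals share a mode of diverging variance and become almost perfectly coherent, so the marker is a small difference between nearly equal terms. We control this difference uniformly in the coupling. For detuned signals we obtain

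$$
H(d)=\begin{cases}\tfrac12+\tfrac d4,&0\le d\le2,\\[2pt] 2-\tfrac d2,&2\le d\le3,\\[2pt] \tfrac12,&d\ge3.\end{cases}\tag{1}
$$

The middle branch is the two-signal counterpart of the examples above. The first branch arises from a different mechanism and, to our knowledge, has no earlier counterpart.

We proceed as follows: i) we calculate the fluctuation plot for a pair of Gaussian signals; ii) we derive such signals from the nonlinear Kuramoto network and prove Equation 1; iii) we show that the detuning condition can be met and cannot be dropped; iv) we relate phase and amplitude exponents. All results are analytical, and the population size tends to infinity before the coupling approaches its critical value.

## 2 Materials and Methods

### 2.1 The Kuramoto network

The network has finitely or countably many regions $x$, each containing $N$ oscillators. Its connectivity matrix $C$ is symmetric, non-negative and irreducible, with unit row sums. The phases obey

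$$
d\phi_{xm}=\Big[\omega_0+\omega_{xm}+\frac KN\sum_yC_{xy}\sum_{l=1}^N\sin(\phi_{yl}-\phi_{xm})\Big]dt+\sqrt{2D}\,dw_{xm}.\tag{2}
$$

Here $\omega_0,D>0$, the $w_{xm}$ are independent Brownian motions, and the $\omega_{xm}$ are independent with density $g=\mathcal N(0,\sigma^2)$, $\sigma>0$. The system runs over $[-T,T]$, starting from independent uniform phases. A network with one region is the classical Kuramoto model with noise.

For a set of frequencies $B$, define

$$
\gamma_B(t)=e^{-Dt}\int_Be^{i\omega t}g(\omega)\,d\omega,\qquad J_B(\nu)=\int_0^\infty e^{-i\nu t}\gamma_B(t)\,dt=\int_B\frac{g(\omega)\,d\omega}{D+i(\nu-\omega)}.
$$

We omit the subscript when $B=\mathbb R$. Since $\gamma(t)=e^{-Dt-\sigma^2t^2/2}$ is positive, $|J(\nu)|<J(0)$ for real $\nu\neq0$. The critical coupling is $K_c=2/J(0)$ (Strogatz and Mirollo, 1991). We write

$$
\varepsilon=1-K/K_c\in(0,\tfrac12],\qquad \tau=\frac1{J(0)}\int_0^\infty t\gamma(t)\,dt .
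$$

### 2.2 Signal phase and phase difference

Channel $j\in\{1,2\}$ records the oscillators of a region $x_j$ whose frequencies lie in a non-empty open interval $B_j$, which may be all of $\mathbb R$:

$$
X_j(t)=N^{-1/2}\sum_{m:\ \omega_{x_jm}\in B_j}\cos\phi_{x_jm}(t).
$$

We assume $(x_1,B_1)\ne(x_2,B_2)$ and abbreviate $J_{B_j}$ to $J_j$.

Both records are extended by zero outside $[-T,T]$ and passed through the same real bandpass filter. Its transfer function at the positive frequency $\omega_0+\nu$ is $h(\nu)$. We take $h$ to be smooth and compactly supported in $(-\omega_0,\infty)$, with $h(0)=1$.

Let $s_j$ be the analytic signal of the filtered record, multiplied by $e^{-i\omega_0t}/J_j(0)$. This factor does not affect the rate of change of the phase difference. Let $\theta_j$ be the unwrapped phase of $s_j$, and let $\Delta=\theta_1-\theta_2$.

### 2.3 Spectral dimension

Let $p_t(x,y)=(e^{-t(I-C)})_{xy}$ be the transition probability of the random walk on the network, and put $p_{jk}(t)=p_t(x_j,x_k)$. We assume throughout that, for some $d\ge0$,

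$$
p_{11}(t)\asymp(1+t)^{-d/2},\qquad p_{jk}(t)/p_{11}(t)\to1\quad(t\to\infty).\tag{3}
$$

The number $d$ is the spectral dimension. Every finite network satisfies Equation 3 with $d=0$. On a *homogeneous* network, meaning one in which $p_t(x,x)$ does not depend on $x$, the second condition follows from the first (Section 3.3). The lattice $\mathbb Z^d$ is therefore an example.

Every $d>0$ occurs in a hierarchical modular network of the type introduced by Dyson (1969). Let $\Pi_l$ average over nested modules of $2^l$ regions, and take $C=(4^{1/d}-1)\sum_{l\ge1}4^{-l/d}\Pi_l$. Then

$$
p_t(x,x)=\sum_{l\ge1}2^{-l}\exp\big(-4^{-(l-1)/d}t\big)\asymp(1+t)^{-d/2}.
$$

### 2.4 Detrended fluctuation analysis

DFA of $\dot\Delta$ first integrates it, which returns $\Delta$. It then fits a line in each of $L$ consecutive windows of length $n$ and averages the squared residuals. If $\Delta$ has stationary increments, the expected value is

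$$
F^2(n)=\frac1n\,\mathbb E\min_{a_0,a_1}\int_0^n\big(\Delta(t)-a_0-a_1t\big)^2dt .
$$

The projection onto lines has kernel $n^{-1}[1+12(t/n-\frac12)(s/n-\frac12)]$. Integrating this kernel at fixed $|t-s|$ gives

$$
F^2(n)=2\int_0^1(1-2u+u^3)\operatorname{Var}\big(\Delta(nu)-\Delta(0)\big)\,du.\tag{4}
$$

A term $2\int_0^t(t-s)\kappa(s)\,ds$ in $\operatorname{Var}(\Delta(t)-\Delta(0))$ therefore contributes

$$
n\int_0^nW'(t/n)\,\kappa(t)\,dt,\qquad W(u)=\frac{u(1-u)^4(4+u)}{30}.\tag{5}
$$

This is the continuous-time form of a known relation (Höll and Kantz, 2015). Note that $W\ge0$ on $[0,1]$, $W(0)=W(1)=0$ and $W'(0)=2/15$.

Fix $0<a<a'\le1$. We regress $\log F$ on $\log n$ over a fixed number, at least two, of logarithmically spaced windows from $\varepsilon^{-a}$ to $\varepsilon^{-a'}$. The *critical DFA exponent* is the limit of the slope as $\varepsilon\to0$.

*A note on notation.* We write $\sum^\pm a_{jk}=a_{11}+a_{22}-a_{12}-a_{21}$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve constants independent of $\varepsilon$, $t$ and $n$. They may depend on the other parameters of the model.

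## 3 Results

### 3.1 Gaussian signals

Let $(s_1,s_2)$ be a centred, stationary, jointly circular complex Gaussian process with non-zero components. Suppose that its cross-spectral density $f_{jk}$ is bounded and compactly supported. Put

$$
r_{jk}(t)=\mathbb E\,s_j(t)\overline{s_k(0)}=\frac1{2\pi}\int e^{i\nu t}f_{jk}(\nu)\,d\nu,\qquad v_j=r_{jj}(0),\qquad \Omega_j=\frac{\operatorname{Im}r_{jj}'(0)}{v_j}.
$$

Thus $\Omega_j$ is the mean frequency of $s_j$. With $G_{jk}=v_jv_k-|r_{jk}|^2$ and $\operatorname{Li}_2(q)=\sum_{l\ge1}q^l/l^2$, define

$$
\kappa_{jk}=\frac{\operatorname{Re}\big[(r_{jk}'-i\Omega_jr_{jk})\overline{(r_{jk}'-i\Omega_kr_{jk})}\big]}{G_{jk}},\qquad
\kappa=\sum\nolimits^\pm\kappa_{jk},\qquad
\Lambda=\sum\nolimits^\pm\operatorname{Li}_2\Big(\frac{|r_{jk}|^2}{v_jv_k}\Big).
$$

**Lemma 1.**

(a) $F^2(n)=n\int_0^nW'(t/n)\kappa(t)\,dt+O(\sup|\Lambda|)$, with an absolute constant.

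(b) $|\kappa_{jk}(t)|^2\le\mathbb E|s_j'|^2\,\mathbb E|s_k'|^2/(v_jv_k)$.

(c) If $\kappa$ is integrable, then

$$
2\int_0^\infty\kappa\,dt\ \ge\ \frac1{2\pi}\int\sum\nolimits^\pm\frac{(\nu-\Omega_j)(\nu-\Omega_k)}{v_jv_k}\,|f_{jk}(\nu)|^2\,d\nu .
$$

*Proof.* (a) We use Lemma 3.1 of Buckley and Feldheim (2018), which extends a calculation of Kahane. Let $Z_1,Z_2,Z_1',Z_2'$ be jointly circular Gaussian with $\mathbb E|Z_j|^2=1$. Put $\rho=\mathbb EZ_1\bar Z_2$, $q=|\rho|^2<1$, $a_{jk}=\mathbb EZ_j'\bar Z_k$, $\alpha_1=a_{12}/\rho-a_{11}$ and $\alpha_2=a_{21}/\bar\rho-a_{22}$. Their lemma states that $\mathbb E(Z_j'/Z_j)=a_{jj}$ and that, for the bilinear covariance,

$$
\operatorname{cov}\Big(\frac{Z_1'}{Z_1},\frac{Z_2'}{Z_2}\Big)=\frac{q\,\alpha_1\alpha_2}{1-q},
$$

$$
\operatorname{cov}\Big(\frac{Z_1'}{Z_1},\frac{\bar Z_2'}{\bar Z_2}\Big)=\frac{q\,\alpha_1\bar\alpha_2}{1-q}-\log(1-q)\Big(\frac{\mathbb EZ_1'\bar Z_2'}{\rho}-\frac{a_{12}\bar a_{21}}{\rho^2}\Big).
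$$

Both expressions extend continuously to $\rho=0$.

Apply this to $s_j(t)/\sqrt{v_j}$, $s_k(0)/\sqrt{v_k}$ and their derivatives. Then $\rho=r_{jk}/\sqrt{v_jv_k}$, $a_{12}=\rho'$, $a_{21}=-\bar\rho'$ and $\mathbb EZ_1'\bar Z_2'=-\rho''$. Since $\dot\theta_j=\operatorname{Im}(s_j'/s_j)$,

$$
\operatorname{cov}\big(\dot\theta_j(t),\dot\theta_k(0)\big)=\frac q{1-q}\Big(\operatorname{Im}\frac{\rho'}\rho-\Omega_j\Big)\Big(\operatorname{Im}\frac{\rho'}\rho-\Omega_k\Big)+\frac12\log(1-q)\operatorname{Re}\Big(\frac{\rho'}\rho\Big)'.
$$

Using $(\operatorname{Li}_2q)'=-2\log(1-q)\operatorname{Re}(\rho'/\rho)$, the right side equals $\kappa_{jk}-\frac14(\operatorname{Li}_2q)''$.

The value $q=1$ occurs at no more than one time. Otherwise two values of $s_j$ would be proportional, which is impossible for a process with a spectral density. Near such a time $|q'|=O(\sqrt{1-q})$, so $(\operatorname{Li}_2q)'$ is continuous. Also, $\int|s_j'/s_j|$ over a bounded interval has a finite second moment (Buckley and Feldheim, 2018, Lemma 3.4), so the covariance may be integrated in both times. Since $\Lambda$ is even, the result is

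$$
\operatorname{Var}\big(\Delta(t)-\Delta(0)\big)=2\int_0^t(t-s)\kappa(s)\,ds+\tfrac12\big(\Lambda(0)-\Lambda(t)\big).\tag{6}
$$

Equations 4 and 5 now give (a).

(b) The variable $\xi_j=s_j'-i\Omega_js_j$ is independent of $s_j$ at the same time, and $\mathbb E|\xi_j|^2\le\mathbb E|s_j'|^2$. We have $r_{jk}'-i\Omega_jr_{jk}=\mathbb E\,\xi_j(t)\overline{s_k(0)}$. Here $s_k(0)$ may be replaced by its residual after regression on $s_j(t)$, which has variance $G_{jk}/v_j$. Hence

$$
|r_{jk}'-i\Omega_jr_{jk}|^2\le\mathbb E|s_j'|^2\,G_{jk}/v_j .
$$

The other factor in $\kappa_{jk}$ is $-\mathbb E\,s_j(t)\overline{\xi_k(0)}$ and is bounded in the same way.

(c) We compare $\dot\theta_j-\Omega_j=\operatorname{Im}(\xi_j\bar s_j)/|s_j|^2$ with $P_j=\operatorname{Im}(\xi_j\bar s_j)/v_j$. Both are odd in $\xi_j$. The conditional expectation of $P_k(0)$ given $(s_j(t),\xi_j(t))$ is a constant plus a Hermitian form, whose part odd in $\xi_j$ is $\operatorname{Re}(c\,\xi_j\bar s_j)$ for some constant $c$. Multiplying this by $\operatorname{Im}(\xi_j\bar s_j)$ and averaging over $\xi_j$ gives a multiple of $|s_j|^2$. Division by $|s_j|^2$ or by $v_j$ then gives the same mean, so

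$$
\operatorname{cov}(\dot\theta_j(t),P_k(0))=\operatorname{cov}(P_j(t),P_k(0)).
$$

By Cauchy–Schwarz, $\operatorname{Var}(\Delta(t)-\Delta(0))\ge\operatorname{Var}\int_0^t(P_1-P_2)$. Divide by $t$ and let $t\to\infty$. Equation 6 gives the left side of (c). Wick's formula and Parseval's identity give the right side. ∎

### 3.2 The Kuramoto network

**The recorded signals.** Gaussian fluctuation limits for the Kuramoto model are well known (Dai Pra and den Hollander, 1996; Luçon, 2011). Appendix A proves the version that we need.

Let $\mu_{jk}$ be the spectral measure of $C$ between $x_j$ and $x_k$, so that $p_{jk}(t)=\int_{-1}^1e^{-t(1-c)}\mu_{jk}(dc)$. For $z\in[-1,1)$ put $\Theta=z/(J(0)-zJ(\nu))$ and

$$
S_{jk}(\nu;z)=2\operatorname{Re}J_{B_j\cap B_k}+2\Theta J_j\operatorname{Re}J_k+2\overline{\Theta J_k}\operatorname{Re}J_j+2|\Theta|^2J_j\bar J_k\operatorname{Re}J,\tag{7}
$$

where each $J$ is evaluated at $\nu$. Finally, put

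$$
f_{jk}(\nu;z)=\frac{|h(\nu)|^2}{J_j(0)\overline{J_k(0)}}\Big[S_{jk}(\nu;z)+\overline{S_{jk}(-2\omega_0-\nu;z)}\Big].
$$

**Lemma 2.** Fix $\varepsilon$. As $N\to\infty$ and then $T\to\infty$, the pair $(s_1,s_2)$ converges in law, in $C^1$ on bounded intervals, to a Gaussian process as in Section 3.1 with

$$
f_{jk}(\nu)=\int f_{jk}\big(\nu;(1-\varepsilon)c\big)\,\mu_{jk}(dc).
$$

If the number $L$ of windows then tends to infinity, the measured squared fluctuation converges in probability to $F^2(n)$ for this process. There is an interval of frequencies on which the matrices $(f_{jk})$ and $(|f_{jk}|^2)$ are positive definite, uniformly in $\varepsilon$.

From now on, $F$, $r_{jk}$, $v_j$ and $\Omega_j$ refer to this limit. The slow part of the covariance is

$$
b_{jk}(t)=\beta\int_t^\infty e^{-\varepsilon s/\tau}\,p_{jk}\big((1-\varepsilon)s/\tau\big)\,ds,\qquad\beta=\frac{K_c}{2\tau^2}.
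$$

We write

$$
b=b_{11},\qquad V=b(0),\qquad\psi=V-b,\qquad U(t)=(1+t)^{-d/2}(1+\varepsilon t)^{-2}.
$$

By Equation 3, $|b'(t)|\asymp(1+t)^{-d/2}e^{-\varepsilon t/\tau}$. Integration gives Table 1.

**Table 1. Orders of magnitude for $2\le t\le1/\varepsilon$.**

| | $V$ | $b(t)$ | $\psi(t)$ |
|---|---|---|---|
| $d<2$ | $\varepsilon^{d/2-1}$ | $\varepsilon^{d/2-1}$ | $t^{1-d/2}$ |
| $d=2$ | $\log(1/\varepsilon)$ | $\log(2/(\varepsilon t))$ | $\log t$ |
| $d>2$ | $1$ | $t^{1-d/2}$ | $1$ |

The following estimates are proved in Appendix B.

**Lemma 3.** For $t\ge0$:

(a) $r_{jk}=b_{jk}+O(U)$, $\;r_{jk}'=b_{jk}'+O(U/(1+t))$ and $|b_{jk}'|\lesssim U$.

(b) $b_{jk}=b+O(1)$. The ratios $b_{jk}/b$ and $b_{jk}'/b'$ tend to 1 as $t\to\infty$, uniformly in $\varepsilon$.

(c) $v_j=V+O(1)$, $\;v_j\asymp V$, $\;|\Omega_j|\lesssim1/V$ and $\mathbb E|s_j'|^2\lesssim1$.

**The fluctuation plot.** Define

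$$
\delta=V^2\Big(\frac{\Omega_1}{v_1}-\frac{\Omega_2}{v_2}\Big),\qquad R=\frac{2Vb\,|b'|}{(V^2-b^2)^2},\qquad \mathcal I(n)=n^2\int_2^nW(t/n)R(t)\,dt .
$$

By Lemma 3, $\delta$ is bounded. We call the channels *detuned* if $\liminf_{\varepsilon\to0}|\delta|>0$. For $d\le2$ we have $\delta=V(\Omega_1-\Omega_2)+o(1)$, so $\delta$ is the rescaled mean drift of the phase difference.

**Theorem 1.**

(i) For each fixed $\varepsilon$, the ratio $F^2(n)/n$ has a finite positive limit as $n\to\infty$.

(ii) If $d>3$, there is an $n_0$ such that $F^2(n)\asymp n$ for all $n\ge n_0$ and all $\varepsilon$.

(iii) If $d\le3$, then as $\varepsilon\to0$,

$$
F^2(n)=\big(\delta^2+o(1)\big)\frac{\mathcal I(n)}V\qquad\text{uniformly for }n\ge\log(1/\varepsilon).\tag{8}
$$

For $\log(1/\varepsilon)\le n\le1/\varepsilon$,

$$
\mathcal I(n)\asymp\begin{cases}
n\log n,&d=0\text{ or }d=3,\\
n^{1+d/2},&0<d<2,\\[2pt]
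\dfrac{n^2}{\log^2n}\,\dfrac{\log(2/(\varepsilon n))}{\log(1/\varepsilon)},&d=2,\\[6pt]
n^{4-d},&2<d<3.
\end{cases}\tag{9}
$$

For $n\ge1/\varepsilon$ the growth is linear: $\mathcal I(n)\asymp\varepsilon n\,\mathcal I(1/\varepsilon)$.

In particular, the critical DFA exponent of detuned channels exists and equals $H(d)$ of Equation 1.

*Proof of (i) and (ii).* By Lemmas 1(b) and 3, $\kappa$ is bounded and is $O(|r_{jk}|^2+|r_{jk}'|^2)$, summed over $j,k$, at large $t$. It is therefore integrable for fixed $\varepsilon$. If $d>3$, then $|\kappa(t)|\lesssim(1+t)^{2-d}$ uniformly in $\varepsilon$.

Since $\Lambda$ is bounded, Lemma 1(a) gives $F^2(n)/n\to\frac2{15}\int_0^\infty\kappa$, uniformly in $\varepsilon$ when $d>3$. The integrand in Lemma 1(c) is non-negative. On the interval of Lemma 2 it is $\gtrsim(\nu-\Omega_1)^2/v_1^2$. Hence $\int_0^\infty\kappa\gtrsim V^{-2}$, and $V\asymp1$ when $d>3$.

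*Proof of (iii).* We first estimate $\mathcal I$, and then compare $F^2$ with it.

*Step 1: the size of $\mathcal I$.* We have $V^2-b^2=\psi(V+b)\asymp V\psi$, so $R\asymp b|b'|/(V\psi^2)$. This is comparable to a decreasing function, and it decays exponentially on the scale $1/\varepsilon$. Also $W(u)\lesssim u$ on $[0,1]$ and $W(u)\gtrsim u$ on $[0,\frac12]$. For large $n$ and small $\varepsilon$ it follows that

$$
\mathcal I(n)\asymp n\int_2^{\min(n,1/\varepsilon)}tR(t)\,dt .
$$

By Table 1, $tR(t)$ has order $t^{d/2-1}$ for $d<2$ and $t^{2-d}$ for $d>2$. For $d=2$ it has order $\log(2/(\varepsilon t))/(\log^2t\,\log(1/\varepsilon))$. This proves Equation 9 and the linear growth. It also shows that $\mathcal I(n)/n\to\infty$ uniformly for $n\ge\log(1/\varepsilon)$. Errors of size $O(n/V)$ are therefore negligible in Equation 8.

*Step 2: the dilogarithm term.* By Lemma 3, each of the four arguments in $\Lambda$ equals $b^2/V^2+O(1/V)$. On $[0,1]$ the function $\operatorname{Li}_2$ has modulus of continuity $O(y\log(2/y))$. Thus $\sup|\Lambda|\lesssim\log(2+V)/V\lesssim n/V$.

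*Step 3: short lags and denominators.* Fix a small $\zeta>0$. We choose $t_0$ large and then take $\varepsilon$ small. Constants may now depend on $t_0$, except those in terms written $O(\zeta)$. Lemmas 1(b) and 3(c) give $|\kappa|\lesssim1/V$, so lags $t\le t_0$ contribute $O(n/V)$ to $F^2$.

Let $t\ge t_0$, and put $G^0_{jk}=v_jv_k-b_{jk}^2$. If $d\le2$, both $G_{jk}$ and $G^0_{jk}$ equal $V^2-b^2+O(V)$. Since $\psi(t_0)$ can be made arbitrarily large, both equal $(1+O(\zeta))(V^2-b^2)$. In this case also $v_j/V\to1$. If $d>2$, then $r_{jk}$ and $b_{jk}$ tend to zero uniformly in $\varepsilon$, and both denominators equal $(1+O(\zeta))v_jv_k$.

In either case $G_{jk}\asymp G_{jk}^0\asymp V\psi$. By Lemma 3(b), the function $Q_{jk}=b_{jk}^2/G^0_{jk}$ satisfies

$$
-Q_{jk}'=\frac{2v_jv_k\,b_{jk}|b_{jk}'|}{(G^0_{jk})^2}=\big(1+O(\zeta)\big)\frac{V^3}{v_jv_k}\,R.\tag{10}
$$

*Step 4: reduction to $Q_{jk}$.* Expanding the definition of $\kappa_{jk}$ gives

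$$
\kappa_{jk}=\Omega_j\Omega_k\frac{|r_{jk}|^2}{G_{jk}}-(\Omega_j+\Omega_k)\frac{\operatorname{Im}(r_{jk}'\bar r_{jk})}{G_{jk}}+\frac{|r_{jk}'|^2}{G_{jk}}.
$$

Since $b_{jk}$ is real, Lemma 3(a) implies

$$
\Big|\frac{|r_{jk}|^2}{G_{jk}}-Q_{jk}\Big|=\frac{v_jv_k\big||r_{jk}|^2-b_{jk}^2\big|}{G_{jk}G^0_{jk}}\lesssim\frac{U(b+U)}{\psi^2},\qquad|\operatorname{Im}(r_{jk}'\bar r_{jk})|\lesssim U^2+\frac{bU}t .
$$

Using $|\Omega_j|\lesssim1/V$ and $1\lesssim\psi\lesssim\min(t,V)$, we obtain

$$
V\Big|\kappa_{jk}-\Omega_j\Omega_kQ_{jk}-\frac{|r_{jk}'|^2}{G_{jk}}\Big|\lesssim\Big(\frac bV+U\Big)\frac U{\psi^2}.\tag{11}
$$

The right side has a uniformly bounded integral over $[t_0,\infty)$. For $d>2$ it is $O(t^{1-d})$. For $d\le2$ it is $O(\psi'/\psi^2)$ up to $t=1/\varepsilon$. Beyond that time $\psi\asymp V$, and $\int_{1/\varepsilon}^\infty U\lesssim V$. The error in Equation 11 thus contributes $O(n/V)$.

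Next, $V|r_{jk}'|^2/G_{jk}\lesssim U^2/\psi$. This also has a bounded integral beyond $1/\varepsilon$, and it is $O(t^{-1-d/2})$ before. For $d>0$ its contribution is again $O(n/V)$.

For $d=0$ we need a cancellation. On $[t_0,1/\varepsilon]$, each of the four terms $|r_{jk}'|^2/G_{jk}$ equals $(1+O(\zeta))\,b'^2/(V^2-b^2)$. Their signed sum is therefore $O(\zeta)/(Vt)$, which contributes $O(\zeta)\,\mathcal I(n)/V$ by Step 1.

*Step 5: the leading term.* It remains to evaluate

$$
\sum\nolimits^\pm\Omega_j\Omega_k\;n\int_{t_0}^nW'(t/n)Q_{jk}(t)\,dt .
$$

Integrate by parts. The boundary term at $n$ vanishes. That at $t_0$ is $O(n/V)$, because $Q_{jk}(t_0)\lesssim V$. By Equation 10,

$$
\sum\nolimits^\pm\Omega_j\Omega_k(-Q_{jk}')=\big(\delta^2+O(\zeta)\big)R/V .
$$

Changing the lower limit from $t_0$ to 2 costs another $O(n/V)$. Since $W\ge0$, we conclude that

$$
F^2(n)=\big(\delta^2+O(\zeta)\big)\mathcal I(n)/V+O(n/V).
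$$

Letting $\varepsilon\to0$ and then $\zeta\to0$ proves Equation 8.

For detuned channels, (ii) and (iii) give $\log F(n)=H(d)\log n-\frac12\log V+O(\log\log(1/\varepsilon))$ throughout the fitting range. That range has logarithmic length $(a'-a)\log(1/\varepsilon)$, so the fitted slope tends to $H(d)$. ∎

### 3.3 Individual channel pairs

An uncoupled oscillator of frequency $\omega_0+\omega$ has, after filtering, a mean frequency above or below $\omega_0$ according to the sign of

$$
M(\omega)=\int\nu|h(\nu)|^2\Big[\frac1{D^2+(\nu-\omega)^2}+\frac1{D^2+(\nu+2\omega_0+\omega)^2}\Big]d\nu .
$$

If $|h|$ is even and $\omega\neq0$, then $M(\omega)$ has the sign of $\omega$ for all sufficiently large $\omega_0$.

**Proposition 1.**

(a) Suppose $M(\omega_1)>0>M(\omega_2)$, and let $B_j$ be a sufficiently short interval around $\omega_j$. Then the channels are detuned, whichever regions they record.

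(b) Suppose the network is homogeneous, $d>0$ and $B_1=B_2$. Then $\delta=0$, and $F^2(n)\lesssim n/V$ for small $\varepsilon$ and all $n\ge\log(1/\varepsilon)$.

*Proof.* (a) Let $g_j=\int_{B_j}g$, and recall that $v_j\Omega_j=(2\pi)^{-1}\int\nu f_{jj}\,d\nu$. As $B_j$ shrinks, the first term of Equation 7 contributes $(D/\pi)g_j(M(\omega_j)+o(1))$ to $|J_j(0)|^2v_j\Omega_j$. The other terms are quadratic in $J_j$ and its conjugate, which are $O(g_j)$ together with each of their derivatives. The estimate of $r'$ in Appendix B bounds their contribution by $O(g_j^2)$, uniformly in $\varepsilon$.

For short fixed intervals, then, $v_1\Omega_1\gtrsim1$ and $-v_2\Omega_2\gtrsim1$. Since $v_j\asymp V$, we obtain $\delta\gtrsim1$.

(b) Write $p(t)=p_t(x,x)$, and let $\mathbf 1_x$ be the unit vector at $x$. Homogeneity gives

$$
p(t)-p_t(x,y)=\tfrac12\big\|e^{-t(I-C)/2}(\mathbf 1_x-\mathbf 1_y)\big\|^2,\qquad-p'(t)=\sum_yC_{xy}\big(p(t)-p_t(x,y)\big).
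$$

The triangle inequality along a path from $x_1$ to $x_2$ yields $0\le p-p_{12}\lesssim-p'$. By convexity, $-p'(t)\le2p(t/2)/t$, which proves the claim about homogeneous networks in Section 2.3. Integrating $p-p_{12}\lesssim-p'$ gives $b_{jk}=b+O(U)$.

Now $\mu_{11}=\mu_{22}$ and $B_1=B_2$, so $v_1=v_2$ and $\Omega_1=\Omega_2$. In Step 4 we may define $Q_{jk}$ using $b$ in place of $b_{jk}$. The four leading terms then cancel exactly, and only the errors $O(n/V)$ remain. For $d>3$ the bound is already contained in Theorem 1(ii). ∎

### 3.4 Amplitude envelopes

**Theorem 2.** The critical DFA exponent of the envelope $|s_1|$ is $H_{\rm amp}=3/2-d/4$ for $d\le2$, and $H_{\rm amp}=H(d)$ for $d\ge2$. For detuned channels, therefore,

$$
H=\min(H_{\rm amp},\,2-H_{\rm amp}).\tag{12}
$$

*Proof.* The envelope of a circular Gaussian signal has covariance $v_1\Gamma(|r_{11}|^2/v_1^2)$, where $\Gamma(q)=\frac\pi4[{}_2F_1(-\frac12,-\frac12;1;q)-1]$ (Middleton, 1960). On $[0,1]$ the derivative $\Gamma'(q)=\frac\pi{16}\,{}_2F_1(\frac12,\frac12;2;q)$ lies between $\pi/16$ and $1/4$. Extend $\Gamma$ linearly beyond 1.

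By Lemma 3, replacing $|r_{11}|$ by $b$ changes the covariance by $O(U(b+U)/V)$. Equation 5 and an integration by parts give

$$
F_{\rm amp}^2(n)=n^2\int_0^nW(t/n)\,\Gamma'\Big(\frac{b^2}{v_1^2}\Big)\frac{2b|b'|}{v_1}\,dt+O\Big(\frac nV\int_0^nU(b+U)\,dt\Big).
$$

In the fitting range, Table 1 shows that the first term has order $n^{3-d/2}$ for $d<2$ and $n^2\log(2/(\varepsilon n))/\log(1/\varepsilon)$ for $d=2$. It has order $n^{4-d}$ for $2<d<3$ and $n\log n$ for $d=3$. The error is $O(n^{2-d/2}\log n)$ for $d\le2$ and $O(n)$ for $d>2$, so it is negligible in these cases.

For $d>3$ the covariance is comparable to $|r_{11}|^2\lesssim(1+t)^{2-d}$. Its integral is bounded below, by Parseval's identity and Lemma 2. Hence $F^2_{\rm amp}(n)\asymp n$. Comparison with Equation 1 gives Equation 12. ∎

## 4 Discussion

Theorem 1 shows that the marker of Botcharova et al. (2014) can reflect asymptotic critical scaling. For $0<d<3$ and detuned channels, the exponent exceeds $1/2$ over a range of windows that grows without bound. Its value does not depend on the noise strength, the frequency spread or the filter.

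### The role of connectivity

The exponent is $3/4$ on a chain, 1 on a sheet and $1/2$ on a cubic lattice. The following picture, which is an interpretation and is not used in the proofs, suggests why it is not monotone in $d$.

For $d<2$ the channels are locked to a large common mode, and they slip only when that mode passes near zero. Detuning gives the slips a preferred direction. The chance of returning near zero after a lag $t$ is proportional to $1/\psi(t)$, so slips cluster over long times. For $d>2$ the common mode has bounded variance and merely modulates each channel's frequency. Correlations then decay like $b(t)^2$.

### The all-to-all model

For detuned channels in a single region, or in any fixed finite network, $F^2$ grows like $n\log n$ up to the crossover. The curve $(n\log n)^{1/2}$ has local logarithmic slope $\frac12+\frac1{2\log n}$. This is about 0.65 at $n=30$ and 0.6 at $n=150$, so it could be mistaken for a power law over a short range.

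We do not claim that this accounts for the value 0.65 reported by Botcharova et al. (2014), who analysed individual oscillators at $N=200$. Appendix A shows that, in our limit, the phase difference of two individual oscillators is a Brownian motion with drift. The critical scaling is carried by population signals.

### Scope of the results

We approach the transition from below, in continuous time, after taking $N\to\infty$. At fixed $N$, nonlinear effects will limit how closely the approach can be described in this way, and we have not quantified that limit. Supercritical coupling, transmission delays and the Ising model are not covered.

### LRTCs in phase synchronisation and the brain

Within this model, the distance to criticality is indicated by the window length at which scaling ends, which is of order $1/(K_c-K)$. The limiting exponent measures the geometry of the network. An exponent of $1/2$ does not exclude criticality, as the case $d>3$ shows. Nor need criticality produce superlinear growth of $F^2$ in equivalent channels, by Proposition 1(b).

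Equation 12 offers an experimental test that requires no knowledge of the connectivity. If this mechanism produces the LRTCs in a pair of detuned recordings, their phase and amplitude exponents should agree when the amplitude exponent is at most 1, and should sum to 2 otherwise.

## Appendix A: Proof of Lemma 2

Constants in the first part of this proof may depend on $T$ and $K$.

*Linearisation.* Let $u_{xm}=e^{i(\phi_{xm}-\omega_0t)}$ and $Z_x=N^{-1}\sum_mu_{xm}$. Let $u^0_{xm}$ be the corresponding uncoupled oscillator, with the same frequency, noise and initial phase. Then $u_{xm}=u^0_{xm}e^{i\alpha_{xm}}$, where

$$
\alpha_{xm}(t)=K\int_{-T}^t\operatorname{Im}\big((CZ)_x\bar u_{xm}\big)ds,\qquad|\alpha_{xm}(t)|\le A_x(t):=K\int_{-T}^t|(CZ)_x|\,ds .
$$

These equations are Lipschitz in the supremum norm, so they have a unique solution on infinite networks too.

The $u^0_{xm}$ are independent and centred. Hence $m(t)=\sup_x\|Z_x(t)\|_{L^4}$ satisfies $m(t)\le O(N^{-1/2})+K\int_{-T}^tm$. By Gronwall's inequality, $Z_x$, $A_x$ and $\alpha_{xm}$ are all $O(N^{-1/2})$ in $L^4$. Expanding $e^{i\alpha_{xm}}$ gives

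$$
u_{xm}(t)=u_{xm}^0(t)+\frac K2\int_{-T}^tu^0_{xm}(t)\Big[(CZ)_x(s)\,\overline{u^0_{xm}(s)}-\overline{(CZ)_x(s)}\,u^0_{xm}(s)\Big]ds+O(A_x^2).
$$

Let $Y_{x,B}=N^{-1/2}\sum_m\mathbf 1_B(\omega_{xm})u_{xm}$, and define $\eta_{x,B}$ in the same way from $u^0$. The averages over $m$ of $\mathbf 1_Bu^0(t)\overline{u^0(s)}$ and $\mathbf 1_Bu^0(t)u^0(s)$ have means $\gamma_B(t-s)$ and 0. Their fluctuations are $O(N^{-1/2})$ in $L^4$. Therefore

$$
Y_{x,B}(t)=\eta_{x,B}(t)+\frac K2\int_{-T}^t\gamma_B(t-s)\,(CY_{\cdot,\mathbb R})_x(s)\,ds+O(N^{-1/2})\tag{13}
$$

in $L^2$, uniformly in $x$ and $t\in[-T,T]$.

*Passage to the limit.* Since $\frac K2\int_0^\infty\gamma=1-\varepsilon<1$, Equation 13 is solved by a convergent Neumann series. Up to an error $O(N^{-1/2})$, the pair $(Y_{x_j,B_j})_{j=1,2}$ is thus a normalised sum over $m$ of independent, identically distributed, bounded, centred random functions. The central limit theorem in the Hilbert space $L^2([-T,T];\mathbb C^2)$ gives a Gaussian limit, which is circular by rotation invariance.

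Filtering and forming the analytic signal amount to convolution with a Schwartz function. This is continuous from $L^2$ to $C^1$ on bounded intervals. As $T\to\infty$, the Gaussian Neumann series converges boundedly in mean square to its stationary version. The filtered signals and all their derivatives then converge in mean square as well.

*The spectrum.* The cross-spectral density of $\eta_{x,B}$ and $\eta_{y,B'}$ is $2\operatorname{Re}J_{B\cap B'}$ if $x=y$, and zero otherwise. In the frequency domain the stationary solution is

$$
Y_{x,B}=\eta_{x,B}+J_B\,(\boldsymbol\Theta\,\eta_{\cdot,\mathbb R})_x,
$$

where $\boldsymbol\Theta$ is $\Theta$ evaluated at $z=(1-\varepsilon)C$. This gives Equation 7. Since $X_j=\operatorname{Re}(e^{i\omega_0t}Y_{x_j,B_j})$, the stated density $f_{jk}$ follows. The limiting analytic signals are jointly circular because they contain only positive frequencies.

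Almost surely these smooth planar Gaussian paths avoid zero, and the DFA statistic is continuous in $C^1$ at such paths. A Gaussian process with a spectral density is mixing. The continuous mapping theorem and the ergodic theorem give the convergence of the measured fluctuation.

*Positive definiteness.* Fix $\nu\ne0$ and $\varepsilon\in[0,\frac12]$. The matrix $\int S_{jk}\,d\mu_{jk}$ is the Gram matrix of the functions

$$
(y,\omega)\mapsto\mathbf 1_{\{y=x_j\}}\mathbf 1_{B_j}(\omega)+J_j\boldsymbol\Theta_{x_jy}
$$

with respect to the positive weight $2Dg(\omega)/(D^2+(\nu-\omega)^2)$. Suppose a linear combination vanishes. Its indicator part must then be independent of $\omega$, and so equals a vector $(\chi_y)$. The combination is $\chi(I+J\boldsymbol\Theta)$, and the operator

$$
I+J\boldsymbol\Theta=J(0)\big(J(0)-(1-\varepsilon)J(\nu)C\big)^{-1}
$$

is invertible. Thus $\chi=0$, and the combination is trivial because the channels are distinct.

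The term at $-2\omega_0-\nu$ adds a positive semidefinite matrix. Hence $f_{11}f_{22}>|f_{12}|^2$ wherever $h(\nu)\ne0$. Take a compact interval on which $\nu h(\nu)\neq0$. Continuity in $(\nu,\varepsilon)$, including at $\varepsilon=0$, gives the uniform statement. ∎

## Appendix B: Proof of Lemma 3

*A single mode.* Let $\Psi(s)=J(0)^{-1}\int_0^\infty e^{-st}\gamma(t)\,dt$, so that $\Psi(0)=1$ and $\Psi'(0)=-\tau$. Put $\lambda_0=(1-z)/\tau$. For $z$ near 1, the analytic implicit function theorem gives

$$
1-z\Psi(s)=(s+\lambda)\,\varphi(s,z),\qquad\lambda=\lambda_0+O(\lambda_0^2),
$$

with $\lambda$ real, $\varphi$ analytic and $\varphi(0,1)=\tau$. Since $|\Psi(i\nu)|<1$ for $\nu\neq0$, the function $\varphi(i\nu,z)$ is bounded away from zero for bounded $\nu$ and $z\le1$ near 1. For the remaining $z\in[-1,1)$, set $\lambda=\lambda_0$.

It follows that $A(\nu)=(\nu^2+\lambda^2)f_{jk}(\nu;z)$ is supported in a fixed compact set and that each of its derivatives is bounded uniformly in $z$. The last term of Equation 7 dominates at $\nu=0$, so

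$$
A(0)=\frac2{J(0)\tau^2}+O(\lambda_0)=2\beta+O(\lambda_0).
$$

The inverse Fourier transform $\check A$ decays faster than any power, uniformly in $z$. The covariance of the mode is

$$
r(t;z)=\int\check A(s)\frac{e^{-\lambda|t-s|}}{2\lambda}\,ds,\qquad r'(t;z)=-\frac12\int\check A(s)\operatorname{sgn}(t-s)\,e^{-\lambda|t-s|}\,ds .
$$

The difference $|e^{-\lambda|t-s|}-e^{-\lambda t}|$ is at most $\lambda|s|e^{-\lambda t/2}$ for $|s|\le t/2$, and at most $\lambda|s|$ for all $s$. Split both integrals at $|s|=t/2$. Then replace $A(0)$ by $2\beta$ and $\lambda$ by $\lambda_0$, using the mean value theorem. For every $\ell$ this gives

$$
\Big|r(t;z)-\frac{\beta e^{-\lambda_0t}}{\lambda_0}\Big|+(1+t)\,\big|r'(t;z)+\beta e^{-\lambda_0t}\big|\lesssim(1+\lambda_0t)^{-\ell}.\tag{14}
$$

Also $|r''(0;z)|\le(2\pi)^{-1}\int|A|\lesssim1$.

*Part (a).* For $z=(1-\varepsilon)c$ we have $\tau\lambda_0=\varepsilon+(1-\varepsilon)(1-c)$. The integral of $\beta e^{-\lambda_0t}/\lambda_0$ against $\mu_{jk}$ is then exactly $b_{jk}(t)$. Moreover,

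$$
|\mu_{12}|\le\tfrac12(\mu_{11}+\mu_{22}),\qquad\mu_{jj}([1-y,1])\le e\,p_{jj}(1/y)\lesssim y^{d/2}.
$$

The right side of Equation 14 is $O\big((1+\varepsilon t)^{-2}(1+(1-c)t)^{2-\ell}\big)$. For $\ell>2+d/2$, summation over dyadic ranges of $1-c$ bounds its integral by $O(U)$. The bound on $b_{jk}'$ follows directly from Equation 3.

*Part (b).* The ratio limits follow from Equation 3 and the definition of $b_{jk}$. For the first claim, put $\varepsilon'=\varepsilon/(1-\varepsilon)$ and $\mathcal G=\int_0^\infty e^{-\varepsilon's}p_s\,ds$. Then

$$
b_{jk}(t)=\frac{\beta\tau}{1-\varepsilon}\,e^{-\varepsilon t/\tau}\sum_yp_{(1-\varepsilon)t/\tau}(x_j,y)\,\mathcal G(y,x_k).
$$

Let $T_2$ be the time at which the walk first reaches $x_2$. By irreducibility, the expected time spent at $x_1$ before $T_2$ is at most a finite constant $c_0$, from any starting point. Symmetry and the strong Markov property give $\mathcal G(x_2,x_1)\le\mathcal G(x_2,x_2)$, and hence

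$$
\mathcal G(y,x_1)\le c_0+\mathbb E_y[e^{-\varepsilon'T_2}]\,\mathcal G(x_2,x_2)=c_0+\mathcal G(y,x_2).
$$

The same holds with the regions exchanged. Thus $b_{j1}=b_{j2}+O(1)$, and $b_{12}=b_{21}$ completes the claim.

*Part (c).* At $t=0$, parts (a) and (b) give $v_j=V+O(1)$ and $v_j\Omega_j=O(1)$. We have $V\gtrsim1$ by definition and $v_j\gtrsim1$ by Lemma 2, so $v_j\asymp V$. Finally, $\mathbb E|s_j'|^2=-r_{jj}''(0)\lesssim1$. ∎
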